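# Chen's Theorem for Primes with a Prescribed Sum of Digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in every base $q\ge2$, each large even integer is the sum of a prime $p$ and a number with at most two prime factors, where the digit sum of $p$ lies in any given class to a modulus coprime to $q-1$. We also show that every sufficiently large integer is the binary digit sum of a Chen prime. These results rest on estimates of Bombieri–Vinogradov type, with a power saving, for the von Mangoldt function twisted by a digital function. For every automatic sequence orthogonal to the periodic sequences, we reach level $1/2$ over factorable moduli and level $1/3$ over all moduli.

## 1. Introduction

Chen's theorem [3] states that every large even integer $N$ can be written as
$$N=p+n,\qquad p\text{ prime},\quad n\in P_2,$$
where $P_2$ is the set of positive integers with at most two prime factors. Likewise, there are infinitely many *Chen primes*, that is, primes $p$ with $p+2\in P_2$.

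Let $s_q(n)$ be the sum of the digits of $n$ in base $q$. Answering a question of Gelfond [8], Mauduit and Rivat [16] proved that $s_q(p)$ is equidistributed modulo $m$ when $(m,q-1)=1$. In this paper we solve the problem of imposing Gelfond's condition on the prime in Chen's theorem.

The difficulty is that Chen's sieve needs these primes to be well distributed in progressions to moduli close to $x^{1/2}$. We first state our distribution results. The applications follow in Section 2.

### 1.1 Results for automatic twists

**Definition 1.1** (Automatic sequences). A sequence $f:\mathbb Z_{\ge0}\to\mathbb C$ is *$q$-automatic* if $f(n)$ is the output of a finite automaton that reads the base-$q$ digits of $n$. We call $f$ *aperiodic* if it has mean value zero on every infinite arithmetic progression. A set is automatic if its indicator function is.

The Thue–Morse sequence $(-1)^{s_2(n)}$ and the Rudin–Shapiro sequence are aperiodic automatic sequences.

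**Theorem 1.2.** *Let $f$ be an aperiodic automatic sequence, and let $0<\varepsilon\le1/100$. There is $\delta=\delta(f,\varepsilon)>0$ such that*
$$\sum_{d\le x^{1/3-\varepsilon}}\max_{(c,d)=1}\Big|\sum_{\substack{n\le x\\ n\equiv c\ (d)}}\Lambda(n)f(n)\Big|\ll_{f,\varepsilon}x^{1-\delta}.$$

The level rises to $1/2$ for moduli that can be factored flexibly.

**Definition 1.3** (Factorable moduli). For $1\le R\le D$, let $\mathcal D(R,D)$ be the set of positive integers $d$ which, for every real $U\in[R,D]$, can be written as $d=uv$ with $u\le U$ and $v\le D/U$.

Every well-factorable sequence of level $D$ is supported on $\mathcal D(1,D)\subset\mathcal D(R,D)$.

**Theorem 1.4.** *Let $f$ be an aperiodic automatic sequence, and let $0<\varepsilon\le1/100$. There is $\delta=\delta(f,\varepsilon)>0$ such that, uniformly in $c\in\mathbb Z$,*
$$\sum_{\substack{d\in\mathcal D(x^{1/3-\varepsilon},\,x^{1/2-\varepsilon})\\ (d,c)=1}}\Big|\sum_{\substack{n\le x\\ n\equiv c\ (d)}}\Lambda(n)f(n)\Big|\ll_{f,\varepsilon}x^{1-\delta}.$$

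We do not obtain level $1/2$ over all moduli, but the sieve does not require it.

### 1.2 Results for sum-of-digits twists

To prescribe a digit sum exactly, we need an estimate that is uniform in the frequency.

**Theorem 1.5.** *Let $q\ge2$, $0<\varepsilon\le1/100$ and $\theta\in\mathbb R$. For $f(n)=e(\theta s_q(n))$, the sums in Theorems 1.2 and 1.4 are*
$$\ll x^{1-\delta\|(q-1)\theta\|^2}(\log x)^C,$$
*where $\delta>0$, $C$ and the implied constant depend only on $q$ and $\varepsilon$.*

The closest earlier results are the following.

- The term $d=1$ is due to Mauduit and Rivat [16] and Drmota, Mauduit and Rivat [4] for digit sums, and to Müllner [18] for automatic sequences. Estimates with an extra linear phase [13, 19] give a small positive level of distribution.
- Without the weight $\Lambda$, Fouvry and Mauduit [6] obtained a level above $1/2$ for digit sums and found elements of $P_2$ satisfying Gelfond's condition. Spiegelhofer [24] obtained level $1$ for the Thue–Morse sequence, and Müllner and Shubin [19] extended this to automatic sequences.
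- Nath [20] proved Bombieri–Vinogradov theorems for primes with a missing digit in a sufficiently large base.
- Level $1/2$ with well-factorable weights is known for linear phases by Matomäki [14], following Mikawa [17], and for nilsequences by Shao and Teräväinen [22].

In the type II sums we arrange Cauchy–Schwarz as in [14, 17] and [22, Proposition 6.6]. This leaves correlations $f(mn_1)\overline{f(mn_2)}$ along progressions whose length is a small power of $x$, for a sparse set of pairs $(n_1,n_2)$. The main new step is to bound these correlations.

We remove blocks of digits one at a time until a Gowers norm remains. This idea is due to Spiegelhofer [24] and was used for sums over primes in [5, 19]. We keep just one block of the first factor, placed a little above the size of the common difference. At that position, even a sparse average over $n_1$ makes it independent of all the blocks of the second factor.

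### 1.3 Notation

We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ for the distance from $\alpha$ to the nearest integer. The notation $n\sim N$ means $N\le n<2N$, and $\tau$ is the divisor function. Sequences on $\mathbb Z_{\ge0}$ are extended by zero to $\mathbb Z$.

Throughout, $x$ is large and $X\lesssim Y$ means $X\ll Y(\log x)^{O(1)}$. Constants may depend on $q$, on $\varepsilon$ and on a fixed automatic sequence, but never on $\theta$ or $c$. The letter $\delta$ denotes a small positive constant that may change between occurrences. We put $\eta=\varepsilon/2$.

For $g$ supported on $[0,H)\cap\mathbb Z$, the Gowers norm is defined by
$$\|g\|_{U^k}^{2^k}=H^{-k-1}\sum_{y,h_1,\dots,h_k\in\mathbb Z}\ \prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}g(y+\omega\cdot h),$$
where $\mathcal C$ is complex conjugation.

We use Shiu's theorem [23] in the following form. Fix $\kappa>0$. A fixed power of $\tau$ has mean value $\lesssim1$ on any subinterval of $[1,x^{O(1)}]$ of length at least $x^\kappa$. The same holds on any reduced class in $[1,x]$ with modulus at most $x^{1-\kappa}$.

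## 2. Applications

We treat the two forms of Chen's theorem together. Either let $x$ be an even integer and $\ell(n)=x-n$, or let $x$ be any integer and $\ell(n)=n+2$. In both cases put
$$\mathcal P_\ell(x)=\{p\le x:\ \ell(p)\in P_2\}.$$

### 2.1 Chen's theorem in automatic sets

**Theorem 2.1.** *Let $S$ be an automatic set with the same relative density $\sigma>0$ in every infinite arithmetic progression. Then, for all sufficiently large $x$,*
$$|\mathcal P_\ell(x)\cap S|\gg\frac{\sigma x}{(\log x)^2}.$$

By Gelfond's theorem [8], the set $\{n:s_q(n)\equiv a\ (m)\}$ satisfies this hypothesis when $(m,q-1)=1$. This gives the following.

**Corollary 2.2.** *Let $q\ge2$, $(m,q-1)=1$ and $a\in\mathbb Z$. Every sufficiently large even integer is of the form $p+n$ with $n\in P_2$ and $s_q(p)\equiv a\pmod m$. There are infinitely many Chen primes with $s_q(p)\equiv a\pmod m$.*

### 2.2 Chen's theorem with an exact digit sum

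**Theorem 2.3.** *Fix $C>0$. For all sufficiently large $x$ and every integer $k$ with $|k-\frac12\log_2x|\le C\sqrt{\log x}$,*
$$|\{p\in\mathcal P_\ell(x):\ s_2(p)=k\}|\gg_C\frac{x}{(\log x)^{5/2}}.$$

Drmota, Mauduit and Rivat [4] proved that every large integer is the binary digit sum of a prime. Taking $x=4^k$ gives the same statement for Chen primes.

**Corollary 2.4.** *For every sufficiently large $k$ there is a Chen prime with exactly $k$ ones in its binary expansion.*

## 3. Gowers norms of blocks of digits

We use only the following property of our sequences.

**Definition 3.1.** Let $0<\rho\le1$. A $1$-bounded sequence $f$ is *$\rho$-uniform* in base $q$ if for each $t\ge5$ there are $C_t,\delta_t>0$ with the following property. For every power $H$ of $q$ and every integer $v\ge0$, the function
$$(w_0,\dots,w_{t-1})\mapsto f\Big(vH^t+\sum_{i<t}w_iH^i\Big),\qquad 0\le w_i<H,$$
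is a sum of at most $C_t$ products $\prod_i g_i(w_i)$, each satisfying $|g_i|\le1$ and
$$\|g_{t-4}\|_{U^k}\le C_tH^{-\delta_t\rho}\qquad(2\le k\le2t).$$

Later implied constants may depend on $C_t$ and $\delta_t$, but not on $\rho$.

**Lemma 3.2.** *A $1$-bounded aperiodic $q$-automatic sequence is $1$-uniform.*

*Proof.* Byszewski, Konieczny and Müllner [2, Theorem A] proved that, for each $k$, the $U^k$ norm of such a sequence on $[0,X)$ is $O(X^{-\delta})$ for some $\delta=\delta(f,k)>0$.

We may assume that the automaton reads the leading digit first and ignores leading zeros. Each block $w_i$ induces a map on the finite set of states. Sum over the possible maps for the blocks with $i\ne t-4$, and let $g_i$ be the corresponding indicator functions.

The remaining factor $g_{t-4}(w)$ is obtained by starting at some reachable state, reading the block $w$, and then applying the map of some word. For each of the finitely many pairs of a state and a map, fix an integer $a$ leading to that state, and a word of length $r$ and value $b$ inducing that map. Then
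$$g_{t-4}(w)=f(aHq^r+wq^r+b).$$
This is the restriction of $f$ to a progression of length $H$ in $[0,O(H))$. The Fourier transform of the indicator of that progression has $L^1$ norm $O(\log 2H)$. Since $U^k$ is invariant under multiplication by linear phases for $k\ge2$, we get $\|g_{t-4}\|_{U^k}\ll H^{-\delta}\log 2H$. ∎

Bounds like the next one were proved by Konieczny [12] and Jelinek [11]. We include a proof, based as in [11] on altering a few isolated digits, to record the dependence on $\theta$.

**Lemma 3.3.** *If $(q-1)\theta\notin\mathbb Z$, then $e(\theta s_q(n))$ is $\|(q-1)\theta\|^2$-uniform, with constants independent of $\theta$.*

*Proof.* The sequence is a product over blocks. It therefore suffices to bound the $U^k$ norm of its restriction $g$ to $[0,H)$, where $H=q^a$ and $k\ge2$.

Call a family $y_\omega=y+\omega\cdot h$ in $[0,H)$ a *cube*, and give it the weight $e(\theta\sum_\omega(-1)^{|\omega|}s_q(y_\omega))$. Consider
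$$z_\omega=(q-1)+(q-2)(q+\dots+q^{k-1})+\sum_{i=1}^k\omega_iq^{i-1}\le q^k.$$
Adding the last sum produces exactly $\omega_1+\omega_1\omega_2+\dots+\omega_1\cdots\omega_k$ carries. Hence
$$\sum_\omega(-1)^{|\omega|}s_q(z_\omega)=\pm(q-1).$$

Choose $\lfloor a/(3k+1)\rfloor$ disjoint segments of $3k+1$ consecutive digit positions. Call a segment *active* for a cube if, in its top $k+1$ positions, either every $y_\omega$ spells $0$ or every $y_\omega$ spells $z_\omega$. Switching between these two patterns gives another cube and multiplies the weight by $e(\pm(q-1)\theta)$. Grouping cubes that differ by such switches gives
$$H^{k+1}\|g\|_{U^k}^{2^k}\le\sum_{\text{cubes}}|\cos\pi(q-1)\theta|^{\#\{\text{active segments}\}}.$$

A cube is determined by $y_0,y_{e_1},\dots,y_{e_k}$. Suppose that, in the segment starting at position $b$, the number $y_0$ has only zeros, while the only nonzero digit of each $y_{e_i}$ is a $1$ at position $b+k$. For $\omega\neq0$ we then have
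$$y_\omega\equiv|\omega|q^{b+k}+r_\omega\pmod{q^{b+3k+1}},\qquad|r_\omega|<kq^b.$$
The right side lies in $[0,q^{b+2k})$, so the segment is active.

For uniformly random $y_0,y_{e_1},\dots,y_{e_k}\in[0,H)$, these digit patterns occur independently in the different segments, each with probability $\kappa=q^{-(3k+1)(k+1)}$. Thus
$$\|g\|_{U^k}^{2^k}\le\big(1-\kappa+\kappa|\cos\pi(q-1)\theta|\big)^{\lfloor a/(3k+1)\rfloor}\ll H^{-\delta\|(q-1)\theta\|^2}.\qquad∎$$

## 4. Sums over short progressions

### 4.1 Reduction to a counting problem

Let $f$ be $\rho$-uniform, and let $H$ be the largest power of $q$ not exceeding $x^{\eta/6}$. Given $1\le A_0\le x$, choose the integer $t$ so that
$$L:=H^t/A_0\in[H^5,H^6).$$
Then $5\le t\ll1$. Put $\iota=t-4$. For $I\subset\{0,\dots,t-1\}$, define
$$E_I=\Big\{\sum_{0\le i<t,\ i\notin I}w_iH^i:\ w_i\in\mathbb Z,\ |w_i|\le2H\Big\}.$$

For integers $A_1,A_2\in[A_0,16A_0]$, put
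$$Z(A_1)=\frac{H^2}{L}\sum_{i\ne\iota}\#\{j\in\mathbb Z:\ jA_1\in E_{\{i,\iota\}}\},$$
$$Z(A_1,A_2)=Z(A_1)+\frac{H^2}{L}\sum_{i<t}\#\{j\in\mathbb Z:\ jA_1\in E_{\{\iota\}},\ jA_2\in E_{\{i\}}\}.$$

**Lemma 4.1.** *For any integers $\beta_1,\beta_2$ and any interval $J$ of length at most $L$,*
$$\sum_{j\in J}f(A_1j+\beta_1)\lesssim LH^{-\delta\rho}\big(1+Z(A_1)\big),$$
$$\sum_{j\in J}f(A_1j+\beta_1)\overline{f(A_2j+\beta_2)}\lesssim LH^{-\delta\rho}\big(1+Z(A_1,A_2)\big).$$

*Proof.* We prove the second bound. For the first, omit the second factor and its coordinates, and take $k=t-1$ below.

Split $J$ into $O(1)$ intervals, on each of which each argument of $f$ stays in one interval $[vH^t,(v+1)H^t)$. Pieces with $v<0$ contribute nothing. On each remaining piece, absorb $vH^t$ into the corresponding $\beta_\nu$, apply Definition 3.1, and extend the block functions by zero outside $[0,H)$. Then remove the restriction on $j$ by Fourier inversion, at the cost of a factor $O(\log x)$.

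Let $\Gamma'$ be the set of $z=(j,w,w')\in\mathbb Z\times\mathbb Z^t\times\mathbb Z^t$ satisfying
$$\sum_iw_iH^i=A_1j+\beta_1,\qquad\sum_iw_i'H^i=A_2j+\beta_2.$$
It is a coset of the lattice $\Gamma$ obtained by taking $\beta_1=\beta_2=0$. Write $\pi_0(z)=w_\iota$, and list the other $k=2t-1$ coordinates of $(w,w')$ as $\pi_1,\dots,\pi_k$. We must bound sums
$$\Sigma=\sum_{z\in\Gamma'}e(\alpha j)\,g(\pi_0z)\prod_{i=1}^k\phi_i(\pi_iz),$$
where $g$ and the $\phi_i$ are $1$-bounded and supported on $[0,H)$, and $\|g\|_{U^k}\ll H^{-\delta\rho}$.

*Choice of shifts.* Let $Q_C$ be the set of points of $\Gamma$ with $|\pi_i z|\le CH$ for all $i$. An integer has $O_C(1)$ representations $\sum w_iH^i$ with $|w_i|\le CH$, so $|Q_C|\ll_CL$.

For $1\le i\le k$, put $B_i=Q_1\cap\ker\pi_i$. Each $0\le j<L/16$ gives a point of $\Gamma$ with all $\pi$-coordinates in $[0,H)$. Taking differences within the largest fibre of $\pi_i$ shows that $|B_i|\gg L/H$.

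Write $Z=Z(A_1,A_2)$. A fibre of $\pi_0$ on $B_i$ has size at most
$$|Q_2\cap\ker\pi_0\cap\ker\pi_i|\ll ZL/H^2.$$
Hence the distribution $\mu_i$ of $\pi_0b$, for uniformly random $b\in B_i$, satisfies
$$\max_v\mu_i(v)\ll Z/H.\tag{4.1}$$

*Removing the blocks.* Replace $z$ by $z+b_1+\dots+b_k$ and average over $b_i\in B_i$. Only $O(L)$ values of $z$ contribute. Fix one, and put $y=\pi_0z$.

The factor $\phi_i$ does not depend on $b_i$, and the phase is a product of functions of the individual $b_i$. After one application of Cauchy–Schwarz for each $b_i$, the average is at most $T^{1/2^k}$ in modulus, where
$$T=\sum_{v^0,v^1\in\mathbb Z^k}\ \prod_{i=1}^k\mu_i(v_i^0)\mu_i(v_i^1)\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}g\big(y+v_1^{\omega_1}+\dots+v_k^{\omega_k}\big).$$

For fixed $v_1^0,v_1^1$ the remaining sum is nonnegative, because the sum over $v_2^0,v_2^1$ is a squared modulus. We may therefore replace $\mu_1$ by the bound (4.1) on all of $\mathbb Z$.

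The sum over $v_1^0,v_1^1$ is now itself a squared modulus, and it depends only on the differences $h_i=v_i^1-v_i^0$ for $i\ge2$. Each $h_i$ takes any given value with probability $O(Z/H)$. Writing $\partial_hg(v)=g(v)\overline{g(v+h)}$, we obtain
$$T\ll(Z/H)^{k+1}\sum_{h_2,\dots,h_k}\Big|\sum_v\partial_{h_2}\cdots\partial_{h_k}g(v)\Big|^2=Z^{k+1}\|g\|_{U^k}^{2^k}.$$
Since $k+1\le2^k$, it follows that $\Sigma\ll L(1+Z)\|g\|_{U^k}$. ∎

### 4.2 Averaging over the common difference

The following two estimates are what the type I and type II sums require.

**Definition 4.2.** Let $x^{-\eta}\le\Delta\le1$. A $1$-bounded function $F:\mathbb Z\to\mathbb C$ is *$\Delta$-regular* if the following hold.

**(R1)** For $1\le A_0\le x^{1-\eta}$,
$$\sum_{A\sim A_0}\max_P\Big|\sum_{n\in P}F(n)\Big|\lesssim\Delta x,$$
where $P$ runs over progressions in $[1,x]$ with common difference $A$.

**(R2)** For $N,U,V\ge1$ with
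$$U\le Nx^{-\eta},\qquad UV^2N\le x^{1-\eta},\tag{4.2}$$
we have
$$\sum_{u\sim U}\ \sum_{v_1,v_2\sim V}\ \sum_{\substack{n_1,n_2\sim N\\ n_1\equiv n_2\ (u)}}\max_P\Big|\sum_{m\in P}F(mn_1)\overline{F(mn_2)}\Big|\lesssim\frac{\Delta xN}{U},$$
where $P$ runs over progressions in $[1,x/N]$ with common difference $uv_1v_2$.

Both bounds are trivial when $\Delta=1$.

**Proposition 4.3.** *Let $f$ be $\rho$-uniform. Then $F(n)=f(\pm n+b)$ is $x^{-\delta\rho}$-regular, uniformly in $b\in\mathbb Z$.*

*Proof.* We first note that, for $|I|\le2$,
$$\sum_{n\in E_I\setminus\{0\}}\tau(|n|)^4\lesssim H^{t-|I|}.\tag{4.3}$$
To see this, let $i$ be the least index outside $I$, and fix all coordinates except $w_i$. Then $n=H^in'$, where $n'$ runs over $4H+1$ consecutive integers of size $O(H^t)$. Since $\tau(H^i)\lesssim1$, Shiu's theorem gives (4.3).

In (R2), put $A_0=UV^2N$ and $A_\nu=uv_1v_2n_\nu$. In both (R1) and (R2), the progression $P$ has $O(x/A_0)$ terms, and $x/A_0\ge x^\eta>L$. Cut $P$ into $O(x/(A_0L))$ pieces and apply Lemma 4.1, reversing the order of summation if the sign is negative. It remains to show that $Z$ has mean value $\lesssim1$.

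For (R1), the term $j=0$ contributes $O(1)$ to $Z(A)$. By (4.3), the other terms contribute $\lesssim(H^2/L)H^{t-2}=A_0$ to $\sum_{A\sim A_0}Z(A)$.

For (R2), there are $O(A_0N/U)$ tuples $(u,v_1,v_2,n_1,n_2)$, and we must prove
$$\sum_{\text{tuples}}Z(A_1,A_2)\lesssim A_0N/U.\tag{4.4}$$
Each value of $A_1$ arises from $O(\tau(A_1)^3N/U)$ tuples. So (4.3) handles the term $Z(A_1)$.

In the other term, the integers $|j|<LH^{-3}$ contribute $O(1)$ for each tuple. The remaining $j$ satisfy $LH^{-3}\le|j|\le4L$. Fix such a $j$, together with $u,v_1,v_2,n_2$, and let $n_1$ vary. The numbers $jA_1$ form a progression with step
$$|j|u^2v_1v_2\ll H^tU/N\le H^{t-6}.$$
They lie in an interval of length $O(|j|A_0)$, where $|j|A_0\ge H^{t-3}$.

Every element of $E_{\{\iota\}}$ is within $4H^{t-4}$ of a multiple of $H^{t-3}$. So the number of $n_1$ with $jA_1\in E_{\{\iota\}}$ is
$$\ll\frac{|j|A_0}{H^{t-3}}\cdot\frac{H^{t-4}}{|j|U^2V^2}=\frac{N}{UH}.$$
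By (4.3), there are $\lesssim H^{t-1}$ choices of $(j,u,v_1,v_2,n_2)$ with $j\ne0$ and $jA_2\in E_{\{i\}}$. The total contribution is therefore
$$\lesssim\frac{H^2}{L}\cdot H^{t-1}\cdot\frac N{UH}=\frac{A_0N}{U}.$$
This proves (4.4). ∎

### 4.3 Linear phases

For Theorem 2.3 we also need linear phases. We use the monomial case of [22, Lemma 6.2], which extends [9, Lemma 4.5].

**Lemma 4.4.** *Fix positive integers $k,a_1,\dots,a_k$. Let $0<\sigma<1/2$ and $0<\zeta<\sigma/4^k$. Suppose that $\|\alpha x_1^{a_1}\cdots x_k^{a_k}\|\le\zeta$ for a proportion at least $\sigma$ of the integer points of $\prod_i[1,X_i]$. Then there is an integer $1\le r\ll\sigma^{-O(1)}$ with*
$$\|r\alpha\|\ll\zeta\sigma^{-O(1)}\prod_iX_i^{-a_i}.$$

**Proposition 4.5.** *Let $2\le Y\le x^\eta$, and suppose that $\|r\alpha\|\ge Y/x$ for all $1\le r\le Y$. Then $e(\alpha n)$ is $Y^{-\delta}$-regular.*

*Proof.* We may assume that $Y$ is large. Put $\sigma=Y^{-\delta}$ and $\zeta=A_0/(\sigma x)$, where $A_0=UV^2N$ in the case of (R2).

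In (R2), write $n_1-n_2=uz$. The terms with $z=0$ contribute $O(x)$, which is acceptable. For $z\ne0$, the inner sum is
$$\ll\min\big(x/A_0,\ \|\alpha u^2v_1v_2z\|^{-1}\big).$$
Thus (R2) holds with $\Delta=\sigma$, unless $\|\alpha u^2v_1v_2z\|\le\zeta$ on a proportion at least $\sigma$ of $[1,2U]\times[1,2V]^2\times[1,N/U]$. In that case Lemma 4.4 gives $r\ll\sigma^{-O(1)}$ with $\|r\alpha\|\ll\sigma^{-O(1)}/x$. This contradicts the hypothesis when $\delta$ is small.

The same argument with the monomial $\alpha A$ on $[1,2A_0]$ proves (R1). ∎

## 5. Type I estimates

In this section and the next two, $F$ is $\Delta$-regular and $I\subset[1,x]$ is an interval. The coefficients satisfy $|a_n|,|b_n|\le\tau(n)\log x$.

**Proposition 5.1** (Type I estimate). *For $\nu\in\{0,1\}$,*
$$\sum_{d\le x^{1/2}}\max_{(c,d)=1}\Big|\sum_{\substack{mn\in I,\ m\le x^{1/3}\\ mn\equiv c\ (d)}}a_m(\log n)^\nu F(mn)\Big|\lesssim\Delta^{1/2}x.$$

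*Proof.* Only $m$ coprime to $d$ contribute. For such $m$, the product $mn$ runs over a progression with common difference $A=md\le x^{5/6}$. Let $S(A)$ be the maximum in (R1), so that $S(A)\ll x/A$. By partial summation and Cauchy–Schwarz, our sum is
$$\lesssim\sum_{A\le x^{5/6}}\tau(A)^2S(A)\ll\Big(x\sum_{A\le x}\frac{\tau(A)^4}{A}\Big)^{1/2}\Big(\sum_{A\le x^{5/6}}S(A)\Big)^{1/2}\lesssim\Delta^{1/2}x.\qquad∎$$

## 6. Type II estimates

Write
$$B_N(d,c)=\sum_{\substack{mn\in I,\ n\sim N\\ mn\equiv c\ (d)}}a_mb_nF(mn).$$

**Proposition 6.1** (Type II estimate). *If $N,U,V\ge1$ satisfy (4.2), then*
$$\sum_{u\sim U}\max_{c}\sum_{\substack{v\sim V\\ (uv,c)=1}}|B_N(uv,c)|\lesssim\Delta^{1/12}x.$$

*Proof.* Call the left side $\Sigma$, let $c_u$ attain the maximum, and put $M=x/N$.

Suppose first that $|a_m|,|b_n|\le1$. Replace the absolute values by coefficients of modulus one, and apply Cauchy–Schwarz in $(u,m)$. This gives
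$$\Sigma^2\ll UM\sum_{u\sim U}\ \sum_{\substack{v_1,v_2\sim V\\ (uv_1v_2,c_u)=1}}\ \sum_{n_1,n_2\sim N}\Big|\sum_mF(mn_1)\overline{F(mn_2)}\Big|,\tag{6.1}$$
where $m$ satisfies $mn_i\in I$ and $mn_i\equiv c_u\pmod{uv_i}$ for $i=1,2$.

Put $g=(v_1,v_2)$. If the inner sum is nonempty, then $n_1\equiv n_2\pmod{ug}$, and $m$ runs over a progression in $[1,M]$ with common difference $uv_1v_2/g$.

Let $G=\Delta^{-1/2}$. Estimated trivially, the terms with $g>G$ contribute
$$\ll\sum_{G<g<2V}U\Big(\frac Vg\Big)^2N\Big(\frac N{Ug}+1\Big)\frac{Mg}{UV^2}\lesssim\frac{xN}{UG}+x$$
to the multiple sum in (6.1). When $g\le G$, split the progression into $g$ progressions with common difference $uv_1v_2$. By (R2), these terms contribute $\lesssim G\Delta xN/U$. Since $U/N\le x^{-\eta}\le\Delta$, we obtain $\Sigma\lesssim\Delta^{1/4}x$.

For general coefficients, put $T=\Delta^{-1/12}$. By the case just proved, the terms with $\tau(m),\tau(n)\le T$ contribute $\lesssim T^2\Delta^{1/4}x=\Delta^{1/12}x$. By Shiu's theorem, the others contribute
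$$\lesssim\frac1T\sum_{u\sim U}\sum_{\substack{v\sim V\\(uv,c_u)=1}}\ \sum_{\substack{n\le x\\ n\equiv c_u\ (uv)}}\tau(n)^4\lesssim\frac xT.\qquad∎$$

From now on, put
$$D=x^{1/2-\varepsilon},\qquad y=x^{1/3-\varepsilon}.$$

**Corollary 6.2.** *Let $x^\eta\le N\le x^{1/2}$ and $1\le R\le\min(D,Nx^{-\eta})$. Then, uniformly in $c$,*
$$\sum_{\substack{d\in\mathcal D(R,D)\\ (d,c)=1}}|B_N(d,c)|\lesssim\Delta^{1/12}x.$$

*Proof.* Put $U_0=\min(D,Nx^{-\eta})$ and $V_0=D/U_0$. Each modulus factors as $uv$ with $u\le U_0$ and $v\le V_0$. Moreover,
$$U_0V_0^2N=\max(DN,D^2x^\eta)\le x^{1-\eta}.$$
So Proposition 6.1 applies to every pair of dyadic ranges for $u$ and $v$. ∎

## 7. Combining the type I and type II estimates

**Proposition 7.1.** *Put $\Psi(d,c)=\sum_{n\in I,\ n\equiv c\ (d)}\Lambda(n)F(n)$. Then*
$$\sum_{d\le y}\max_{(c,d)=1}|\Psi(d,c)|+\max_c\sum_{\substack{d\in\mathcal D(y,D)\\ (d,c)=1}}|\Psi(d,c)|\lesssim\Delta^{1/12}x.$$

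*Proof.* The integers $n\le x^{1-\eta}$ contribute $\lesssim x^{1-\eta}$, so we may assume that $I\subset(x^{1-\eta},x]$. With $w=x^{1/3}$, Vaughan's identity [10, Proposition 13.4] gives, on $I$,
$$\Lambda=\mu_{\le w}*\log-(\mu_{\le w}*\Lambda_{\le w})*1+\mu_{>w}*(\Lambda_{>w}*1).$$

Proposition 5.1 handles the first term. It also handles the part of the second term in which the variable of $\mu_{\le w}*\Lambda_{\le w}$ is at most $w$.

In the rest of the second term, and in the third, both variables exceed $x^{1/3-\eta}$. Split both dyadically and let $n\sim N$ be the one with the smaller range, so that $x^{1/3-\eta}\le N\le x^{1/2}$. Then $y\le Nx^{-\eta}$ and $yN\le x^{1-\eta}$.

For the first sum, apply Proposition 6.1 with $V=1$. For the second, apply Corollary 6.2 with $R=y$. ∎

*Proof of Theorems 1.2, 1.4 and 1.5.* After scaling, we may assume that $|f|\le1$. Combine Proposition 7.1 with Proposition 4.3 and with Lemma 3.2 or Lemma 3.3. Theorem 1.5 is trivial when $(q-1)\theta\in\mathbb Z$. ∎

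## 8. Sieve lemmas

Put $c=x$ if $\ell(n)=x-n$, and $c=-2$ if $\ell(n)=n+2$. Then $d\mid\ell(n)$ means $n\equiv c\pmod d$, and $d\mid n$ means $\ell(n)\equiv|c|\pmod d$. Define
$$P(z)=\prod_{p<z,\ p\nmid c}p,\qquad W(z)=\prod_{p\mid P(z)}\Big(1-\frac1{p-1}\Big).$$

We recall the linear sieve weights $\xi_d^\pm$ of level $Q$. Let $d=p_1\cdots p_r$ divide $P(z)$, with $p_1>\dots>p_r$. Set $\xi_d^+=\mu(d)$ if $p_1\cdots p_{j-1}p_j^3<Q$ for all odd $j$. Set $\xi_d^-=\mu(d)$ if the same inequality holds for all even $j$. All other weights are zero. Write
$$\Theta^\pm(n;Q,z)=\sum_{d\mid n}\xi_d^\pm.$$

**Lemma 8.1** (Linear sieve). *Let $s=\log Q/\log z\in[2,4]$. Then $\Theta^-(n;Q,z)\le1_{(n,P(z))=1}\le\Theta^+(n;Q,z)$. As $Q\to\infty$, uniformly in $c$,*
$$\sum_d\frac{\xi_d^+}{\varphi(d)}\le W(z)\Big(\frac{2e^\gamma}{\min(s,3)}+o(1)\Big),\qquad\sum_d\frac{\xi_d^-}{\varphi(d)}\ge W(z)\Big(\frac{2e^\gamma\log(s-1)}s-o(1)\Big).$$
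*Both sequences of weights are supported on $\mathcal D(1,Q)$.*

*Proof.* See [7, Chapters 11 and 12]. We recall Iwaniec's argument for the last claim. On either support, $p_1\cdots p_{j-1}p_j^2\le Q$ for every $j$. So if $p_1\cdots p_{j-1}=uv$ with $u\le U$ and $v\le Q/U$, then $up_j\le U$ or $vp_j\le Q/U$. Now use induction on $j$. ∎

The next proposition expresses Chen's argument as a minorant. We lower the usual cutoff $x^{1/3}$ to $y$, as in [15].

**Proposition 8.2** (Chen's sieve). *Let $\varepsilon$ be a sufficiently small absolute constant, and put $\Omega=W(x^{1/8})x/\log x\gg x/(\log x)^2$. There are nonnegative functions $\nu^+,\nu^-$ on $[1,x]$ such that $\nu=\nu^+-\nu^-$ has the following properties.*

1. *We have $\nu(n)\le1$ for all $n$, and $\nu(n)\le1_{\mathcal P_\ell(x)}(n)$ for all but $O(x^{7/8})$ values of $n$.*
2. *We have $\sum_n\nu(n)\ge\Omega/100$ and $\sum_n\nu^\pm(n)\ll\Omega$.*
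3. *If $F$ and $F\circ\ell^{-1}$ are both $\Delta$-regular, then $\sum_n\nu^\pm(n)F(n)\lesssim\Delta^{1/12}x$.*

*Proof.* Put $z=x^{1/8}$. Let $a_m$ be the indicator of the products of two primes that are both at least $y$. Let $b_n=1/2$ for primes $z\le n<y$, let $b_n=1$ for primes $n\ge y$, and let $b_n=0$ otherwise.

For $1\le n\le x-2$, with $r$ running over primes, define
$$\begin{aligned}
\nu_1^\pm(n)&=1_{n\text{ prime}}\,\Theta^\pm(\ell(n);D,z),\\
\nu_2(n)&=1_{n\text{ prime}}\sum_{\substack{z\le r<y\\ r\mid\ell(n),\ r\nmid c}}\Theta^+\big(\ell(n);D/r,\min(z,\sqrt{D/r})\big),\\
\nu_3(n)&=(a*b)(\ell(n))\,\Theta^+(n;D,\sqrt D).
\end{aligned}$$
Set $\nu^+=\nu_1^+$ and $\nu^-=(\nu_1^+-\nu_1^-)+\frac12\nu_2+\nu_3$, extended by zero. Both are nonnegative, and
$$\nu=\nu_1^--\tfrac12\nu_2-\nu_3.$$

*Property 1.* Clearly $\nu\le1$. Also $\nu(n)\le0$ unless $n$ is prime and $(\ell(n),P(z))=1$. Apart from $O(x^{7/8})$ such $n$, we have $n>\sqrt D$, $n\nmid c$, and $\ell(n)$ is squarefree, coprime to $c$, and free of prime factors below $z$. For these $n$,
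$$\nu(n)\le1-\tfrac12\#\{r\mid\ell(n):r<y\}-(a*b)(\ell(n)).$$

Suppose that $\ell(n)\notin P_2$. If at least two of its prime factors are below $y$, the right side is at most $0$. Otherwise $\ell(n)$ has exactly three prime factors, since $zy^3>x$. The last term is then at least $1/2$ if one of them is below $y$, and at least $1$ if none is. In every case $\nu(n)\le0$.

*Property 2.* This is the classical computation; compare [21, Chapter 10]. The Bombieri–Vinogradov theorem and its bilinear form [10, Theorems 17.1 and 17.4] show that the primes and the sequence $a*b$ are equidistributed in reduced classes to moduli $d\le D$, with total error $O(x/(\log x)^{10})$. So only the main terms of Lemma 8.1 matter.

By Mertens' theorem, $W(z')\log z'=(1+o(1))W(z)\log z$ for $x^{1/12}\le z'\le x$. This is uniform in $c$, because $|c|\le x$. By the prime number theorem,
$$\sum_{n\le x}(a*b)(n)=\Big(\frac\kappa2+O(\varepsilon)\Big)\frac x{\log x},\qquad\kappa=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt<0.364.$$
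Lemma 8.1 now gives, for large $x$ and with absolute implied constants,
$$\begin{aligned}
\Omega^{-1}\sum_n\nu_1^-(n)&\ge\tfrac12e^\gamma\log3-O(\varepsilon),\\
\Omega^{-1}\sum_n\nu_2(n)&\le\int_{1/8}^{1/3}\frac{e^\gamma\,dt}{4t(1/2-t)}+O(\varepsilon)=\tfrac12e^\gamma\log6+O(\varepsilon),\\
\Omega^{-1}\sum_n\nu_3(n)&\le\tfrac14e^\gamma\kappa+O(\varepsilon).
\end{aligned}$$
Since $\frac14e^\gamma(2\log3-\log6-\kappa)>0.018$, the lower bound for $\sum\nu$ follows. Consequently $\sum\nu^-\le\sum\nu^+\ll\Omega$.

*Property 3.* Expand the sieve weights. The moduli in $\nu_1^\pm$ lie in $\mathcal D(1,D)$. Those in $\nu_2$ have the form $rd$ with $r<y$ and $d\in\mathcal D(1,D/r)$, so they lie in $\mathcal D(y,D)$. Each occurs once and is coprime to $c$.

Proposition 7.1 and partial summation therefore handle $\nu_1^\pm$ and $\nu_2$. By the divisor bound, the higher prime powers contribute only $O(x^{1/2+o(1)})$.

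For $\nu_3$, take $\ell(n)$ as the summation variable. We obtain type II sums for $F\circ\ell^{-1}$ in the class $|c|$, with moduli in $\mathcal D(1,D)$. The variable carrying the coefficient $b$ lies in $[x^{1/8},x^{1/3+2\varepsilon}]$. So Corollary 6.2 applies with $R=1$. ∎

## 9. Chen's theorem in automatic sets

*Proof of Theorem 2.1.* The sequence $f=1_S-\sigma$ is automatic and aperiodic. By Lemma 3.2 and Proposition 4.3, both $f$ and $f\circ\ell^{-1}$ are $x^{-\delta}$-regular. Proposition 8.2 gives
$$|\mathcal P_\ell(x)\cap S|\ge\sigma\sum_n\nu(n)+\sum_n\nu(n)f(n)-O(x^{7/8})\ge\frac{\sigma\Omega}{100}-O(x^{1-\delta}).\qquad∎$$

## 10. Chen's theorem with an exact digit sum

*Proof of Theorem 2.3.* Put $K=\lfloor\log_2x\rfloor$. Let $\psi$ be either $\nu^+$ or $\nu^-$, and let $M_\psi\ll\Omega$ be its total mass. We shall prove that, uniformly in $k$,
$$\sum_{s_2(n)=k}\psi(n)=M_\psi\sqrt{\frac2{\pi K}}\exp\Big(-\frac{2(k-K/2)^2}K\Big)+o\Big(\frac\Omega{\sqrt K}\Big).\tag{10.1}$$
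The theorem then follows by subtracting the two cases and using properties 1 and 2 of Proposition 8.2.

The left side of (10.1) equals
$$\int_{-1/2}^{1/2}\Phi(\theta)e(-k\theta)\,d\theta,\qquad\Phi(\theta)=\sum_n\psi(n)e(\theta s_2(n)).$$
Put $\theta_0=(\log K)/\sqrt K$.

*The range $|\theta|\ge\theta_0$.* By Lemma 3.3 and Propositions 4.3 and 8.2,
$$\Phi(\theta)\lesssim x^{1-\delta\theta^2}.$$
The right side is at most $x\exp(-\delta'(\log K)^2)$ for some $\delta'>0$. This saves more than any fixed power of $\log x$, so the range is negligible.

*The range $|\theta|<\theta_0$.* We use the moment method of Bassily and Kátai [1], as in [4]. Let $d_j(n)$ be the $j$th binary digit of $n$. Put $K_0=\lceil K^{1/4}\rceil$ and $\mathcal J=[K_0,K-K_0]\cap\mathbb Z$, and define
$$X(n)=\sum_{j\in\mathcal J}\big(d_j(n)-\tfrac12\big).$$
Then $s_2(n)=K/2+X(n)+O(K_0)$ for $n\le x$.

The function $(-1)^{d_j(n)}$ is a linear combination of the phases $e(an/2^{j+1})$ with $a$ odd, with coefficients of total modulus $O(K)$. Let $\mathcal K\subset\mathcal J$ be nonempty, with largest element $j$. Then $\prod_{i\in\mathcal K}(-1)^{d_i(n)}$ is a combination of the same phases, with coefficients of total modulus $K^{O(|\mathcal K|)}$.

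Each such frequency $\alpha=a/2^{j+1}$ satisfies
$$\|r\alpha\|\ge2^{-j-1}\ge Y/x\qquad\text{for }1\le r\le Y:=2^{K_0-1}.$$
Propositions 4.5 and 8.2 therefore give
$$\sum_n\psi(n)\prod_{i\in\mathcal K}(-1)^{d_i(n)}\ll K^{O(|\mathcal K|)}x\exp(-\delta K^{1/4}).\tag{10.2}$$

Let $\widetilde X$ be a sum of $|\mathcal J|$ independent random variables, each uniform on $\{\pm\frac12\}$. Put $r=2\lceil(\log K)^3\rceil$. Expanding the powers and using (10.2), we find that
$$\sum_n\psi(n)X(n)^i=M_\psi\,\mathbb E\widetilde X^i+O\big(x\exp(-\delta K^{1/4})\big)\qquad(0\le i\le r).\tag{10.3}$$

The Taylor polynomial of $e(\theta X)$ of degree $r-1$ has error at most $(2\pi\theta X)^r/r!$. The even moments of $\widetilde X$ are at most the corresponding Gaussian moments, so
$$\frac{\mathbb E(2\pi\theta\widetilde X)^r}{r!}\le\frac{(\pi^2\theta_0^2K/2)^{r/2}}{(r/2)!}\ll\frac1K.$$
Applying (10.3) to both the polynomial and the error term gives
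$$\sum_n\psi(n)e(\theta X(n))=M_\psi(\cos\pi\theta)^{|\mathcal J|}+O(\Omega/K).$$

Since $\psi\ge0$, restoring the omitted digits costs $O(\Omega\theta_0K_0)$. Hence
$$\Phi(\theta)=M_\psi\,e(\theta K/2)\exp(-\pi^2\theta^2K/2)+O(\Omega K^{-1/4}\log K).$$
Multiply by $e(-k\theta)$ and integrate over $|\theta|<\theta_0$. The error term contributes $O(\Omega K^{-3/4}(\log K)^2)$. The Gaussian integral may be extended to $\mathbb R$ with negligible error, and it then equals the main term of (10.1). ∎
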